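\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\op{\operatorname}
\newcommand\Aut{\op{Aut}}
\newcommand\Del{\op{Del}}
\newcommand\Hom{\op{Hom}}
\newcommand\Lie{\op{Lie}}
\newcommand\Rel{\op{Rel}}
\newcommand\Sym{\op{Sym}}
\newcommand\conv{\op{conv}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\wP}{\widetilde P}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\AP}{\overline{\mathcal{AP}}}
\newcommand{\SQ}{SQ^{toric}_{g,K}}
\newcommand{\cSQ}{\mathcal{SQ}^{toric}_{g,K}}
\newcommand{\Vor}{\overline A_g^{\op{Vor}}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
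\newtheorem{cor}[subsection]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title[A projective compactification of the moduli scheme]
{A projective compactification of the moduli scheme\\
of abelian varieties over $\bZ[\zeta_N]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J10, 14K10, 14K25}
\keywords{Moduli, Abelian variety, Torically stable quasi-abelian scheme,
Heisenberg group, Projectivity, Delaunay decomposition}

\begin{abstract}
For every finite symplectic abelian group $K$ we extend Nakamura's
compactification $\SQ$ to the primes dividing the level, and we prove that it
is a projective scheme over $\bZ[\zeta_N]$. It is not normal when $g\geq 6$.
In particular the main component of Alexeev's moduli space is not normal in
these dimensions. For $e_{\min}(K)\geq3$ we also show that it has no morphism
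to $SQ_{g,K}$ extending the identity when $g\geq5$, and that the restriction
to reduced base schemes is necessary when $g\geq4$.
\end{abstract}
\maketitle

\section{Introduction.}

In \cite{N01}, published in expanded form as \cite{N10}, Nakamura compactified
the moduli scheme $A_{g,K}$ of abelian varieties with Heisenberg level
structure by means of reduced degenerate abelian schemes, called torically
stable quasi-abelian schemes (TSQASes). Here
\[
K=H\oplus H^\vee,\qquad H=\textstyle\bigoplus_{i=1}^g\bZ/e_i\bZ,\qquad
e_i\mid e_{i+1},
\]
and we put $e_{\min}(K)=e_1$, $N=e_g$, $d=|H|$ and $\cO_N=\bZ[\zeta_N,1/N]$.
His theorem says that, for $e_{\min}(K)\geq3$, the TSQASes with level
$G(K)$-structure over reduced bases have a coarse moduli algebraic space,
proper over $\cO_N$. He later removed the condition on $e_{\min}(K)$
\cite{N16}. For $e_{\min}(K)\geq3$ it is also asserted in \cite{N10} that this
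space has a finite bijective morphism to the projective scheme $SQ_{g,K}$ of
\cite{N99}, which would make it projective. We shall see that this morphism
does not exist for $g\geq5$.

Our first aim is to extend the theorem to all primes and to prove
projectivity, with no condition on $K$. At the primes dividing $N$ we use
level structures of Drinfeld's kind; over $\cO_N$ they are the usual ones.

\begin{maintheorem}\label{A}
For every $g$ and every $K$, the functor of $g$-dimensional TSQASes with level
$G(K)$-structure over reduced bases is coarsely represented by a reduced
projective $\bZ[\zeta_N]$-scheme $\SQ$.
\end{maintheorem}

For $e_{\min}(K)\geq 3$, the restriction of this scheme to $\cO_N$ is the
space of \cite{N01}. One would hope next that it is normal, and so is the
toroidal compactification for the second Voronoi fan; that it agrees with
$SQ_{g,K}$; and that the word ``reduced'' can be deleted. Our second aim is to
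show that all three statements are false.

\begin{maintheorem}\label{B}
For every $K$, the normalization of $\SQ\otimes\bC$ has a fibre with at least
$2^{\lfloor g/6\rfloor}$ points. Thus for $g\geq6$ the scheme $\SQ\otimes\bC$
is not normal, and it is not a toroidal compactification.
\end{maintheorem}

For $K=0$ this scheme is the main component of Alexeev's space
$\overline{AP}_g$. Its normalization is the second Voronoi compactification
$\Vor$ \cite{Al02}, \cite{Ol08}. Theorem~\ref{B} shows that the normalization
cannot be omitted from that statement: the map $\Vor\to\overline{AP}_g$ is not
even injective for $g\geq6$.

\begin{maintheorem}\label{C}
Let $g\geq5$ and $e_{\min}(K)\geq3$. The identity of $A_{g,K}\otimes\bC$ does
not extend to a morphism from $\SQ\otimes\bC$, or from its normalization, to
$SQ_{g,K}\otimes\bC$.
\end{maintheorem}

The bound on $g$ is sharp, because the two moduli problems coincide for
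$g\leq4$ \cite[\S1]{N01}.

\begin{maintheorem}\label{D}
Let $g\geq4$ and $e_{\min}(K)\geq3$. The functor of TSQASes with level
$G(K)$-structure on all noetherian $\cO_N$-schemes has no coarse moduli
algebraic space.
\end{maintheorem}

We do not decide whether $\SQ\otimes\bC$ is normal for $g\leq5$. Nor do we
claim that $\SQ$ is flat at the primes dividing $N$; the closure of $A_{g,K}$
in it is a flat projective model.

The proof of Theorem~\ref{A} uses the degenerations of \cite{AN99} and
\cite{N99}, Alexeev's moduli of pairs \cite{Al02}, and Koll\'ar's ampleness
lemma \cite{Ko90}. Away from $N$, Nakamura compared his space with Alexeev's
in \cite{N13}. Olsson \cite{Ol08} obtains proper stacks over $\bZ$ by adding
logarithmic structures, and treats theta level structures at good primes; see
also \cite{Zhu}. Toroidal compactifications at bad primes are defined by
normalization in \cite{Lan}. In characteristic zero, projectivity of related
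spaces is treated in \cite{Al96} and \cite{HFJR}. We obtain the positivity
needed for Koll\'ar's lemma in characteristic $p$, from the action of the
semiabelian group.

The article is arranged as follows. Section~\ref{deg} collects the results
that we quote and studies the automorphisms of a TSQAS. Section~\ref{lev}
defines the functor. Sections~\ref{stack} and \ref{proj} prove
Theorem~\ref{A}. Section~\ref{tot} describes the totally degenerate fibres,
and Sections~\ref{br}, \ref{comp} and \ref{nonred} prove Theorems~\ref{B},
\ref{C} and \ref{D}.

\section{Degenerating families of abelian varieties}\label{deg}

All base schemes and base algebraic spaces are locally noetherian.

\subsection{Stable semiabelic pairs}
A stable semiabelic pair $(G,P,\Theta)$ over an algebraically closed field
consists of a connected seminormal projective scheme $P$, a semiabelian
variety $G$ of the same dimension acting on $P$, and an effective ample
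Cartier divisor $\Theta$ containing no orbit. The orbits must be finite in
number, and the stabilizers must be subtori. A family of pairs is a flat
family with a relative Cartier divisor and an action of a semiabelian scheme,
whose geometric fibres are such pairs \cite[1.1]{Al02}.

\begin{thm}[{\cite[1.2, 5.10]{Al02}}]\label{alexeev}
The stable semiabelic pairs having the numerical type of a $g$-dimensional
abelian torsor with a polarization of degree $d$ form an algebraic stack
$\AP_{g,d}$, proper over $\bZ$. The numerical type depends only on $G$, $P$
and $L=O(\Theta)$. One has $h^0(L)=d$ and $h^i(L)=0$ for $i>0$.
\end{thm}

\subsection{Delaunay decompositions}\label{perturb}
Let $B$ be a positive definite form on a lattice $X$. A Delaunay cell is the
convex hull of the lattice points nearest to some point of $X_\bR$. These
cells form an $X$-periodic decomposition $\Del_B$, the projection of the lower
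convex hull of the points $(x,B(x,x))$. It follows that, for any form $B'$ and
small $\epsilon>0$, one obtains $\Del_{B+\epsilon B'}$ by subdividing each
cell of $\Del_B$ according to the lower convex hull of the heights $B'(x,x)$
at its vertices.

The next theorem has no hypothesis on the residue characteristic. See
\cite[\S3]{AN99}, \cite[\S\S3--5]{N99}, \cite[5.7]{Al02} and
\cite[IV--VI]{MB85}; a summary is given in \cite[\S2]{N01}.

\begin{thm}\label{standard}
Let $R$ be a complete discrete valuation ring with algebraically closed
residue field $k$. Let $G_\eta$ be a $g$-dimensional abelian variety over the
fraction field, and $\cL_\eta$ an ample invertible sheaf with
$h^0(\cL_\eta)=d$. After a finite base change, $G_\eta$ extends to a
semiabelian scheme $G$. Let $X$ be the character group of the toric part $T_0$
of $G_0$, $Y\subset X$ the period lattice, and $B$ the monodromy form. After a
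further finite base change, $(G_\eta,\cL_\eta)$ extends to a flat polarized
projective scheme $(P,\cL)$ with an action of $G$ and the following
properties.
\begin{enumerate}
\item For general $\theta\in\Gamma(P,\cL)$, the triple
$(G,P,\op{div}\theta)$ belongs to $\AP_{g,d}(R)$.
\item The closed fibre $P_0$ is an \'etale quotient $\wP_0/Y$. The reduced
scheme $\wP_0$ is the union of the varieties
$Z(\sigma)=G_0\times^{T_0}V(\sigma)$, $\sigma\in\Del_B$, where $V(\sigma)$ is
the normal projective toric variety of $\sigma$, and
$Z(\sigma)\cap Z(\tau)=Z(\sigma\cap\tau)$ as schemes. The $G_0$-orbits in
$P_0$ are the images $O(\sigma)$ of the open orbits of the $Z(\sigma)$.
\item The kernel of the polarization extends to a finite flat group scheme
$\cK$ whose neutral component is a subgroup of $G$. The theta group extends to
a central extension $\cG$ of $\cK$ by $\bG_m$, with perfect commutator
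pairing, acting on $(P,\cL)$. The group $\cK(k)$ permutes the orbits through a
surjection onto $X/Y$.
\item Every $\cG$-submodule of $\Gamma(P,\cL)$ is $J\Gamma(P,\cL)$ for an
ideal $J$ of $R$, and $\Gamma(P_0,\cL_0)$ is an irreducible $\cG_0$-module.
\end{enumerate}
\end{thm}

Since the pairing is perfect, $\cK$ is a closed subgroup of
$\Aut(P,\cL)/\bG_m\subset\Aut(P)$. By flatness it commutes with $G$.

\begin{defn}
We call $(P,\cL,\cK)$ a \emph{standard family}, and its closed fibre a
\emph{TSQAS of degree $d$}.
\end{defn}

The semiabelian variety is not part of the data. The following lemma recovers
it.

\begin{lemma}\label{aut}
Let $(P,L,\cK)$ be a TSQAS over $k$, and let $G\subset\Aut(P)$ be the
semiabelian variety given by a standard family.
\begin{enumerate}
\item Every smooth connected subgroup $C\subset\Aut(P)$ commutes with $G$.
\item If $C$ also commutes with $\cK$, then $C\subset G$. In particular $G$ is
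determined by $(P,\cK)$.
\item $G$ acts trivially on the space of global derivations of $O_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{standard}(2), the connected components of the smooth locus of
$P$ are the orbits $O(\sigma)$ with $\sigma$ maximal. They are $G$-torsors,
and $C$ preserves each of them. An automorphism of the variety $G$ is a
translate of a group automorphism, and group automorphisms are constant in
connected families. Hence $c\in C$ acts on $O(\sigma)$ as an element
$c_\sigma\in G$. This proves (1).

For (2) we may replace $C$ by $CG$. Fix a maximal cell $\sigma_0$. Then
$C=G\times C'$, where $C'$ is the kernel of $c\mapsto c_{\sigma_0}$. If
$\sigma$ and $\tau$ meet, then $c_\sigma c_\tau^{-1}$ fixes
$O(\sigma\cap\tau)$, so it lies in the subtorus orthogonal to
$\sigma\cap\tau$. Thus $C'$ is a torus. A cocharacter of $C'$ is a family of
linear forms $\ell_\sigma$ on $X$ which agree along common faces, with
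$\ell_{\sigma_0}=0$. They are the differentials of a continuous function $f$
on $X_\bR$, affine on each cell. As $C'$ commutes with $\cK$,
Theorem~\ref{standard}(3) gives $\ell_{\sigma+x}=\ell_\sigma$ for $x\in X$.
Hence $f(\cdot+x)-f$ is constant for each $x\in X$, and $f|_X$ is affine. All
cells have their vertices in $X$, so $f$ is affine and every $\ell_\sigma$ is
zero. Therefore $C'$ is trivial.

For (3), lift a derivation $\partial$ to $\wP_0$. It preserves every minimal
prime $\mathfrak p$: if $u\in\mathfrak p$, then $uv=0$ for some
$v\notin\mathfrak p$, and $v\,\partial u=-u\,\partial v\in\mathfrak p$. Hence
it preserves sums of minimal primes. Each facet of a maximal cell $\sigma$ is
its intersection with another maximal cell. So $\partial$ induces on
$Z(\sigma)$ a vector field preserving the ideal of every boundary divisor. The
sheaf of such fields is $\Lie(G)\otimes O_{Z(\sigma)}$. Since $Z(\sigma)$ is
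complete, the field comes from $\Lie(G)$ and is $G$-invariant.
\end{proof}

\section{Level $G(K)$-structure over $\bZ[\zeta_N]$}\label{lev}

\begin{defn}
A \emph{$T$-TSQAS} of degree $d$ is a triple $(P,\cL,\cK)$ whose geometric
fibres are TSQASes of degree $d$, where $\pi:P\to T$ is proper and flat, $\cL$
is relatively ample, and $\cK$ is a finite flat closed subgroup of
$\Aut(P,\cL)/\bG_m$. We write $\cG$ for the inverse image of $\cK$ in
$\Aut(P,\cL)$.
\end{defn}

\begin{defn}
We regard $H$ and $H^\vee=\Hom(H,\langle\zeta_N\rangle)$ as abstract groups.
The Heisenberg group $G(K)$ is $\langle\zeta_N\rangle\times H\times H^\vee$
with the law
\[
(a,z,\alpha)(b,w,\beta)=(ab\beta(z),z+w,\alpha+\beta).
\]
Let $T$ lie over $\bZ[\zeta_N]$. A \emph{level $G(K)$-structure} on a
$T$-TSQAS of degree $d=|H|$ is a homomorphism $\rho:G(K)\to\cG(T)$ such that
\begin{enumerate}
\item[(i)] $\rho(\zeta_N,0,0)$ is the scalar $\zeta_N$,
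\item[(ii)] the induced sections $\bar\rho(x)\in\cK(T)$, $x\in K$, are a full
set of sections of $\cK$ in the sense of Katz and Mazur \cite[1.8]{KaM}. That
is, after any base change the norm of a function $f$ on $\cK$ is
$\prod_xf(\bar\rho(x))$.
\end{enumerate}
Let $\cSQ(T)$ be the set of such $(P,\cL,\cK,\rho)$ of relative dimension $g$,
up to isomorphism and up to tensoring $\cL$ with invertible sheaves from $T$.
\end{defn}

\begin{lemma}\label{finite}
The level $G(K)$-structures on a $T$-TSQAS are represented by a finite
$T$-scheme, which is \'etale where $N$ is invertible.
\end{lemma}

\begin{proof}
Let $n=|G(K)|$. The scheme $\{h\in\cG;\ h^n=1\}$ is a $\mu_n$-torsor over a
closed subscheme of $\cK$, so it is finite over $T$. Homomorphisms satisfying
(i) form a closed subscheme of a power of it, and (ii) is a closed condition
\cite[1.9.1]{KaM}. If $N$ is invertible, then $\cK$ and $\mu_n$ are \'etale,
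and (ii) says that $\bar\rho:K_T\to\cK$ is an isomorphism \cite[1.8.3]{KaM}.
All the conditions are then open and closed.
\end{proof}

\begin{rem}\label{phi}
Over $\cO_N$ the group $\cK$ is determined by $\rho$, and
$\pi_*\cL\simeq V(K)\otimes M$ with $M$ invertible. Here $V(K)$ has basis
$v(\chi)$, $\chi\in H^\vee$, and
$(a,z,\alpha)v(\chi)=a\chi(z)v(\chi+\alpha)$. If $e_{\min}(K)\geq3$, we obtain
a finite equivariant morphism $\phi:P\to\bP(V(K))_T$ \cite[2.21]{N01}, which
is canonical by Schur's lemma. Thus our functor restricts to that of
\cite[\S3]{N01}.
\end{rem}

\section{The stack parametrizing TSQASes}\label{stack}

\subsection{The stacks $\cU_1$, $\cU_2$ and $\cU_3$}
Consider the stack of triples $(G,P,\cL)$ which, locally for the smooth
topology, come from objects of $\AP_{g,d}$. The sections of $\cL$ whose
divisors contain no orbit form an open subset of the vector bundle $\pi_*\cL$.
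Indeed the set of points of $P$ whose orbit lies in a given divisor is closed,
because $G\times P\to P$ is open, and $P$ is proper over the base. So
$\AP_{g,d}$ maps onto this stack by a smooth representable morphism, and the
stack is algebraic of finite type over $\bZ$. Let $\cU_1$ be the
$\bG_m$-torsor over it of trivializations $\iota$ of $\det\pi_*\cL$.

Let $\cU_2\to\cU_1$ parametrize the finite flat closed subgroups $\cK$ of
order $d^2$ of the affine group scheme $\Aut(P,\cL)/\bG_m$. It is closed in a
relative Hilbert scheme of points, hence separated and of finite type over
$\cU_1$. Over the open substack $\cU_1^{ab}$ where $G$ is abelian, the kernel
of the polarization gives a section. Let $\cU_3$ be the closure of this
section in $\cU_2$, with reduced structure. It contains
$(\cU_1^{ab})_{\op{red}}$ as a dense open substack.

\begin{lemma}\label{unique}
Let $R$ be as in Theorem~\ref{standard}, and let
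$(G,P,\cL,\iota,\cK)\in\cU_3(R)$ have $G_\eta$ abelian. After a finite base
change, the identity of the generic fibre extends to an isomorphism with the
standard family.
\end{lemma}

\begin{proof}
Let $(P',\cL',\cK')$ be the standard family. After extracting a $d$-th root we
can scale the identification $\cL'_\eta=\cL_\eta$ so that $\iota$ also
trivializes $\det\Gamma(P',\cL')$. The semiabelian extension of $G_\eta$ is
unique \cite[I.2.7]{FC}, so the same $G$ acts on $P$ and on $P'$.

First we compare $\cK$ and $\cK'$. After a base change, $\cK'$ is a disjoint
union of translates $x_j+\cK'^0$ of its neutral component, with
$x_j\in\cK'(R)$. The group $\cK'^0\subset G$ acts on $P$. The generic point of
$x_j$ extends to a section of the finite scheme $\cK$, so it too acts on $P$.
We obtain a morphism $\cK'\to\Aut(P)$. By flatness it factors through a
homomorphism $\cK'\to\cK$ which respects the commutator pairings. As the
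pairing on $\cK'$ is perfect, the kernel is trivial. The orders are equal, so
$\cK'=\cK$.

Now $\cG$ and $\cG'$ are central extensions of $\cK$ by $\bG_m$ with the same
commutator. Their difference is a commutative extension, whose splittings form
a torsor under the Cartier dual of $\cK$ \cite[VIII, 3.3.1]{SGA7}. This torsor
is finite over $R$, so the generic splitting extends. Hence $\cG=\cG'$.

By Theorem~\ref{standard}(4), the lattices $\Gamma(P,\cL)$ and
$\Gamma(P',\cL')$ are proportional. They have the same determinant, so they
are equal. A general element $\theta$ of this lattice vanishes identically on
no orbit of $P_0$ or of $P'_0$. Thus $(G,P,\op{div}\theta)$ and
$(G,P',\op{div}\theta)$ are objects of $\AP_{g,d}(R)$ with the same generic
fibre. They are isomorphic by Theorem~\ref{alexeev}. The isomorphism respects
$\cL=O(\op{div}\theta)$, and by flatness also $\iota$ and $\cK$.
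\end{proof}

\begin{cor}\label{proper}
The geometric points of $\cU_3$ are exactly the $g$-dimensional TSQASes of
degree $d$. The stack $\cU_3$ is proper over $\bZ$ and has finite diagonal.
\end{cor}

\begin{proof}
Every point is a specialization of a point of the dense open substack, so the
first assertion follows from Lemmas~\ref{unique} and \ref{aut}(2). The
valuative criteria need only be tested on valuation rings whose generic point
lies in that substack \cite[Tags 0CQM, 0E95]{Stacks}. So
Theorem~\ref{standard} and Lemma~\ref{unique} give properness. Since $G$ acts
faithfully, the stabilizer of a point is a subgroup of the affine group
$\Aut(P,L)$. Being proper, it is finite.
\end{proof}

Next we show that the semiabelian action exists automatically over a reduced
base. Away from $N$ compare \cite{N13}. The smoothing of a group scheme by
normalization, used below, goes back to \cite[Appendice II]{An73}.

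\begin{lemma}\label{auto}
Let $T$ be reduced, let $(P,\cL,\cK)$ be a $T$-TSQAS of relative dimension $g$
and degree $d$, and let $\iota$ trivialize $\det\pi_*\cL$. Then these data
come from a unique object of $\cU_3(T)$.
\end{lemma}

\begin{proof}
Let $T'\to T$ classify objects of $\cU_3$ together with an isomorphism of
their underlying data with $(P,\cL,\iota,\cK)$. It is separated and of finite
type. It is an algebraic space because $G$ acts faithfully. By
Corollary~\ref{proper} and Lemma~\ref{aut}(2), each geometric fibre has
exactly one point. We prove that $T'\to T$ is unramified and proper. It is
then a surjective closed immersion, hence an isomorphism.

A tangent vector to a fibre is a semiabelian scheme $G'$ over $k[\epsilon]$,
$\epsilon^2=0$, which deforms $G$ and acts on the constant family
$P\otimes k[\epsilon]$. Let $n$ be invertible in $k$. The action of the
constant group $G'[n]$ differs from that of $G[n]$ by a cocycle with values in
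the space of global derivations. By Lemma~\ref{aut}(3) this cocycle is a
homomorphism, so it is zero. Both $G'$ and $G\otimes k[\epsilon]$ are closed
in $\Aut(P\otimes k[\epsilon])$, and these torsion sections are schematically
dense in each. Hence they coincide, and $T'\to T$ is unramified.

For properness, let $(P,\cL,\cK)$ be a TSQAS over a ring $R$ as in
Theorem~\ref{standard}, and suppose that $G_\eta\subset\Aut(P_\eta)$ is given.
Its closure $\overline G$ in $\Aut(P)$ is a flat group scheme of finite type
which commutes with $\cK$. By the reduced fibre theorem
\cite[Tag 09IL]{Stacks}, after a finite base change the normalization
$\widetilde G$ of $\overline G$ has reduced closed fibre. Then
$\widetilde G\times_R\widetilde G$ has smooth generic fibre and reduced closed
fibre, so it is normal. Hence the group law lifts, and $\widetilde G$ is a
smooth group scheme. Let $G$ be its neutral component.

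The homomorphism $G_0\to\Aut(P_0)$ has finite kernel. By Lemma~\ref{aut}(2)
its image is the semiabelian variety attached to $P_0$. So $G$ is semiabelian.
Choose a section of the smooth locus of $P$. The orbit map from $G$ to this
smooth locus is quasi-finite, and is an open immersion on the generic fibre.
By Zariski's main theorem it is an open immersion, so $G_0$ acts faithfully.
We have thus extended the generic object to an object of $\cU_2(R)$, and it
lies in the closed substack $\cU_3$.
\end{proof}

\begin{thm}\label{coarse}
On reduced algebraic spaces over $\bZ[\zeta_N]$, the functor $\cSQ$ is
coarsely represented by a reduced proper algebraic space $\SQ$. It is finite
over the coarse space $U_3$ of $\cU_3$, and $A_{g,K}$ is dense in
$\SQ\otimes\cO_N$.
\end{thm}

\begin{proof}
Let $\cU_K$ be the stack of level $G(K)$-structures over
$\cU_3\otimes\bZ[\zeta_N]$, with reduced structure. By Lemma~\ref{finite} and
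Corollary~\ref{proper} it is proper with finite diagonal. Let $\SQ$ be its
coarse space \cite{KM}. The last two assertions follow from
Lemma~\ref{finite}, and the geometric points of $\SQ$ are those of the
functor.

By Lemma~\ref{auto}, a family over a reduced $T$ gives local morphisms to
$\cU_K$ once $\iota$ is chosen locally. Two choices of $\iota$ become
isomorphic after extracting a $d$-th root. Hence the induced morphisms to
$\SQ$ glue. Finally let $\cSQ\to h_V$ be any natural transformation on reduced
spaces. For a smooth atlas $U\to\cU_K$, both $U$ and $U\times_{\cU_K}U$ are
reduced. So the transformation gives a morphism $\cU_K\to V$, which factors
uniquely through $\SQ$.
\end{proof}

\section{Projectivity}\label{proj}

\subsection{The ampleness lemma}\label{kollar}
A vector bundle is \emph{nef} if every invertible quotient of its pullback to
a smooth projective curve has nonnegative degree. Quotients and extensions of
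nef bundles are nef. We use two results of Koll\'ar, valid in every
characteristic \cite[3.6, 3.9]{Ko90}. Let $V$ be a nef bundle of rank $r$ on a
proper scheme $Z$ over an algebraically closed field. Let $W$ be associated
with $V$ by a homogeneous polynomial representation of $\op{GL}_r$.
\begin{enumerate}
\item $W$ is nef.
\item Let $Q$ be a locally free quotient of $W$. It defines a map from $Z$ to
the set of $\op{GL}_r$-orbits in a Grassmannian. If this map has finite
fibres, and the orbits in its image have finite stabilizers in $\op{PGL}_r$,
then $\det Q$ is ample.
\end{enumerate}

For a semiabelian scheme $G$ we write $\omega_G=\Lie(G)^\vee$ and
$\lambda_G=\det\omega_G$. Over a smooth projective curve one has
$\deg\lambda_G\geq0$ \cite[V.2.2]{FC}. In characteristic $p$ the bundle
$\omega_G$ need not be nef. We bound the failure by dividing by an
infinitesimal subgroup, an idea used by R\"ossler \cite{Ro} and Yuan
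\cite{Yu}.

\begin{lemma}\label{hodge}
Let $G$ be a semiabelian scheme of relative dimension $g$ over a smooth
projective curve in characteristic $p>0$. Then $\Lie(G)\otimes\lambda_G^g$ is
nef.
\end{lemma}

\begin{proof}
Let $M\subset\Lie(G)$ be an invertible subsheaf of maximal degree. We claim
that $\deg M\leq\deg\lambda_G$, and may assume $\deg M>0$. The $p$-th power
operation is a linear map $M^p\to\Lie(G)$, which vanishes by maximality. So
$M$ is the Lie algebra of a finite flat subgroup $F\subset G$, isomorphic to
the Frobenius kernel of the vector group $M$. The quotient $G/F$ is
semiabelian. Along the unit section, the dualizing sheaf of $G\to G/F$ is
$\lambda_G\otimes\lambda_{G/F}^{-1}$. It is also the dualizing sheaf of $F$,
which is $M^{p-1}$ by adjunction. Thus
\[
(p-1)\deg M=\deg\lambda_G-\deg\lambda_{G/F}\leq\deg\lambda_G .
\]
The claim applies to every finite cover of the curve, so
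$\omega_G\otimes\lambda_G$ is nef. Its $(g-1)$-st exterior power is
$\Lie(G)\otimes\lambda_G^g$.
\end{proof}

\begin{lemma}\label{nef}
Let $\pi:P\to\cU_3$ be the universal family. There is an integer $m$ such
that $\cN=\cL\otimes\pi^*\lambda_G^{gm}$ has nonnegative degree on every
smooth projective curve over $\overline{\mathbf F}_p$ mapping to $P$, for
every $p$.
\end{lemma}

\begin{proof}
Consider the pairs consisting of a point $z$ of a fibre of $\pi$ and a section
$\theta$ of $\cL$ on that fibre. The pairs for which $a\mapsto\theta(az)$ has
zero $m$-jet at the origin of $G$ form a closed set, decreasing with $m$.
Since $\cU_3$ is of finite type, we can fix $m$ so that the vanishing of this
jet implies the vanishing of $\theta$ on $Gz$.

A curve $C$ mapping to $P$ is an object of $\cU_3(C)$ with a section $z$.
After a finite cover, the geometric points of the generic fibre of $\cK$
extend to sections $x_i$. We have $x_i^*\cL=\cL\otimes\pi^*M_i$ with $M_i$
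torsion, since $x_i$ has finite order. Hence $\cL$ has the same degree on all
the sections $z_i=x_iz$. Let $J_i$ be the bundle of $m$-jets, along the unit
section of $G$, of the pullback of $\cL$ by $a\mapsto az_i$.

We claim that $\pi_*\cL\to J:=\bigoplus J_i$ is injective at the geometric
generic point of $C$. Its kernel there consists of the sections vanishing on
$\bigcup Gz_i$. This union of orbits is stable under the group scheme $\cK$,
because $\cK^0\subset G$. So the kernel is a $\cG$-submodule. It is a proper
submodule, since a general section vanishes identically on no orbit. By
Theorem~\ref{standard}(4) it is zero.

The bundle $J_i$ has a filtration with quotients
$z_i^*\cL\otimes\Sym^j\omega_G$, $0\leq j\leq m$. The dual of
$\Sym^j\omega_G$ is a divided power of $\Lie(G)$. So Lemma~\ref{hodge} and
\ref{kollar}(1) show that $J^\vee\otimes z^*\cN$ is nef. It maps generically
onto $(\pi_*\cL)^\vee\otimes z^*\cN$, which therefore has nonnegative degree.
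Since $\det\pi_*\cL$ is trivial, that degree is $d\deg z^*\cN$.
\end{proof}

\begin{lemma}\label{twist}
Let $n$ be large and $E=\pi_*\cN^n$. There is an invertible sheaf $M$ on
$\cU_3$ such that $E\otimes M$ is nef on
$\cU_3\otimes\overline{\mathbf F}_p$ for every $p$.
\end{lemma}

\begin{proof}
Put
\[
D=\bigotimes_{j=0}^{g+1}(\det R\pi_*\cN^j)^{(-1)^{g+1-j}\binom{g+1}{j}}.
\]
Pull the family back to a smooth projective curve $C$ over
$\overline{\mathbf F}_p$. By Riemann--Roch, $\deg D=(\cN^{g+1}\cdot P_C)$. Let
$F\subset E_C$ be an invertible subsheaf. It gives a nonzero section of
$\cN^n\otimes\pi^*F^{-1}$. Since $P_C$ is reduced, this section is nonzero on
some irreducible component $P'$. The sheaf $\cN$ is nef by Lemma~\ref{nef}, so
\[
\deg F\cdot(\cN^g\cdot P'_\eta)\leq n(\cN^{g+1}\cdot P')\leq n\deg D .
\]
As $(\cN^g\cdot P'_\eta)\geq1$ and $\deg D\geq0$, we get $\deg F\leq n\deg D$.
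Thus $E^\vee\otimes D^n$ is nef. If $r$ is its rank, then its $(r-1)$-st
exterior power is nef and has the form $E\otimes M$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
By Theorem~\ref{coarse} it remains to prove that $U_3$ is projective. Choose a
finite surjection $Z\to\cU_3$ from a scheme \cite[2.7]{EHKV}. Let
$V=E\otimes M$ be as in Lemma~\ref{twist}, of rank $r$. We have closed
immersions of $P$ into $\bP(V)$, and of $\cK\subset\op{PGL}(V)$ into the
projective space of matrices $\bP(V\otimes\bigwedge^{r-1}V)$. For large $l$
they give a surjection of vector bundles
\[
\textstyle\Sym^{lr}V\oplus\Sym^l(V\otimes\bigwedge^{r-1}V)\longrightarrow
Q_n:=\pi_*O_P(lr)\oplus\pi_*O_\cK(l),
\]
whose kernel determines both subschemes in every fibre.

Suppose $p\nmid n$. We check the hypotheses of \ref{kollar}(2) on
$Z\otimes\overline{\mathbf F}_p$. An orbit in the Grassmannian determines
$(P,L^n,\cK)$ up to isomorphism. This leaves finitely many choices for $L$,
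because $\op{Pic}(P)[n]$ is finite, and one choice for $G$ by
Lemma~\ref{aut}(2). So the fibres are finite. The stabilizer is the group of
automorphisms of $P$ which preserve the class of $L^n$ and normalize $\cK$.
Its reduced neutral component preserves the class of $L$, and commutes with
$G$ by Lemma~\ref{aut}(1). Its points therefore lift to automorphisms of the
point of $\cU_3$, and it is trivial by Corollary~\ref{proper}.

Hence $\det Q_n$ is nef on all closed fibres of $Z\to\op{Spec}\bZ$, and ample
on those with $p\nmid n$. It follows that $\det Q_n\otimes\det Q_{n+1}$ is
ample on all closed fibres, and so on $Z$. \'Etale locally on $U_3$, the stack
$\cU_3$ has a finite flat cover by a scheme \cite{KM}. Taking norms of local
generators shows that a power of our sheaf descends to $U_3$. The descended
sheaf is ample, because $Z\to U_3$ is finite and surjective. \qed

\section{The totally degenerate fibres}\label{tot}

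From now on we work over $\bC$, and $R=\bC[[s]]$.

\subsection{The families $P(a)$}\label{Pa}
We recall the explicit form of Theorem~\ref{standard} when $G_0$ is a torus
\cite{Mu72}, \cite[\S2]{N01}. Let $X$ be a lattice of rank $g$, let
$T_X=\Hom(X,\bG_m)$, and fix $Y\subset X$ with $X/Y=H^\vee$. Thus
$H\subset T_X$. Let $a:X\to\bC((s))^*$ be a function such that
$b(x,y)=a(x+y)a(x)^{-1}a(y)^{-1}$ is bimultiplicative and $B=\op{val}b$ is
positive definite. Write $a_0$ and $b_0$ for the leading coefficients. Put
\[
\eta_x=a(x)w^x\vartheta,\qquad \wQ=\op{Proj}R[\eta_x;\ x\in X],\qquad
S_y\eta_x=\eta_{x+y}\quad(y\in X).
\]
Let $\wP$ be the normalization of $\wQ$, after a base change making its closed
fibre reduced. The formal quotients of $\wP$ and $\wQ$ by $Y$ algebraize to
the standard family $P(a)$ and to a flat family $Q(a)$ with the same generic
fibre. The series $\theta_\chi=\sum_{x\in\chi}\eta_x$, $\chi\in X/Y$, are a
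basis of $\Gamma(P(a),\cL)$. The actions of $H$ and of the $S_y$ give a level
$G(K)$-structure with $v(\chi)=\theta_\chi$. We denote by $z(a)\in\SQ(\bC)$
its closed fibre.

If $e_{\min}(K)\geq3$, the $\theta_\chi$ embed $Q(a)$ in $\bP(V(K))_R$
\cite[Theorem 6.3]{N99}. The subscheme $Q(a)_0$ is then the limit of the
generic fibre in $SQ_{g,K}$.

\begin{defn}
A \emph{relation} on a cell $\sigma$ is a family $c$ of integers $c_x$,
$x\in\sigma\cap X$, with $\sum c_x=0$ and $\sum c_xx=0$. Its \emph{tensor} is
\[
t(c)=\tfrac12\sum c_xx^2\in\Sym^2X .
\]
It is integral because $n^2\equiv n\bmod2$. Regarding $b$ as a character of
$\Sym^2X$, we have $\prod a(x)^{c_x}=b(t(c))$. Let $\Rel_B\subset\Sym^2X$ be
generated by the tensors of all relations on all cells of $\Del_B$, and let
$\overline{\Rel}_B$ be its saturation. We call $\sigma$ \emph{normal} if, for
all $n\geq1$, every lattice point of $n\sigma$ is a sum of $n$ lattice points
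of $\sigma$.
\end{defn}

\begin{lemma}\label{depend}
Fix $X$ and $X/Y=H^\vee$.
\begin{enumerate}
\item Let $a=s^Ae^{A'}$, where $A$ and $A'$ are quadratic functions and $A'$
agrees with an affine function on the vertices of each cell. Then $z(a)$
depends only on $\Del_B$.
\item If all cells are normal, then $P(a)=Q(a)$, and $z(a)$ depends only on
$\Del_B$ and on $b_0|\Rel_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\hat A$ and $\hat A'$ be the cellwise affine interpolations. The
homogeneous coordinate ring of $\wP_0$ has, in degree $n>0$, the basis
\[
\xi_{n,x}=s^{n\hat A(x/n)}e^{n\hat A'(x/n)}w^x\vartheta^n .
\]
The product $\xi_{n,x}\xi_{n',x'}$ is $\xi_{n+n',x+x'}$ if $x/n$ and $x'/n'$
lie in one cell, and is zero otherwise. Moreover $\xi_{n,x}$ has weight $x$,
and $S_y\xi_{n,x}=\xi_{n,x+ny}$. These formulas involve only $\Del_B$.

(2) Here $R[\eta_x]$ is already normal. Modulo $s$ it is defined by the
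monomials whose support lies in no cell, and by the binomials
$\eta^{c_+}-b_0(t(c))\eta^{c_-}$ for the relations $c=c_+-c_-$ on cells. The
actions of $T_X$ and $X$ on the generators do not depend on $a$.
\end{proof}

Let $q:A_{g,K}\to A_g$ send $(P,L,\rho)$ to the quotient of $(P,L)$ by
$\rho(H^\vee)$. It sends the generic fibre of $P(a)$ to the principally
polarized abelian variety with periods $b$. On any TSQAS with level structure,
let $\Theta$ be the divisor of the $\rho(H^\vee)$-invariant section of $L$,
which is unique up to a scalar.

\begin{lemma}\label{converse}
Let an object of $\cU_K(R)$ have smooth generic fibre, and suppose that $G_0$
is a torus $T_X$ containing $\bar\rho(H)$. After a finite base change the
family is some $P(a)$, with $\rho(H^\vee)$ acting by the $S_y$. Both $\Del_B$
and $b_0|\Rel_B$ are determined by the closed fibre with its level structure.
\end{lemma}

\begin{proof}
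By Lemma~\ref{unique} the family is standard, so it is some $P(a)$, apart from
the level structure. The group $\cK_0\cap T_X=\Hom(X/Y,\bC^*)$ has order $d$,
so it equals $\bar\rho(H)$. Therefore $\rho(H^\vee)$ maps isomorphically onto
$X/Y$. Its elements act by $\eta_x\mapsto\mu(y)\beta_y(x)\eta_{x+y}$, with
$\mu(y)\in R^*$ and $\beta_y\in\Hom(X/Y,\bC^*)$. The group law gives
$\mu(x+y)=\mu(x)\mu(y)\beta_y(x)$. Replacing $a$ by $\mu a$ does not change
the family, and turns these operators into the $S_y$.

The invariant section is now $\sum\eta_x$. On the open orbit $O(\sigma)$ the
divisor $\Theta$ has the equation $\sum_{x\in\sigma\cap X}a_0(x)w^x$. The
divisor determines this Laurent polynomial up to a scalar, a monomial and a
translation in $T_X$. Hence it determines $\sigma$ up to translation, and the
numbers $\prod a_0(x)^{c_x}=b_0(t(c))$ for all relations $c$ on $\sigma$.
\end{proof}

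\section{The branches at the boundary}\label{br}

A TSQAS remembers $b_0$ on $\Rel_B$, whereas a point of $\Vor$ remembers it on
$\overline{\Rel}_B$. The difference produces branches.

\begin{lemma}\label{branches}
Let $B$ be an even positive definite form on $X$, all of whose cells are
normal. Then some fibre of the normalization of $\SQ\otimes\bC$ has at least
$[\overline{\Rel}_B:\Rel_B]$ points.
\end{lemma}

\begin{proof}
The forms with Delaunay decomposition $\Del_B$ make up a relatively open cone
of the second Voronoi fan, whose annihilator in $\Sym^2X$ is
$\overline{\Rel}_B$. The corresponding stratum of $\Vor$ is the quotient of
the torus $\mathbf T=\Hom(\overline{\Rel}_B,\bC^*)$ by a finite group $\Gamma$
of group automorphisms. If $\op{val}b$ lies in this cone, the abelian variety
with periods $b$ tends to the class of $b_0|\overline{\Rel}_B$. See \cite{Nam}
and \cite[IV]{FC}.

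Let $F=\Hom(\overline{\Rel}_B/\Rel_B,\bC^*)\subset\mathbf T$. For
$\gamma\in\Gamma$ and $1\neq f\in F$, the closed set $\{u;\ \gamma u=fu\}$
does not contain $1$. So for general $u\in\mathbf T$ the points $fu$,
$f\in F$, are distinct modulo $\Gamma$. Extend each $fu$ to a character $b_0$
of $\Sym^2X$, choose $a_0$ giving $b_0$, and put $a(x)=a_0(x)s^{B(x,x)/2}$. By
Lemma~\ref{depend}(2), these $|F|$ families have the same closed fibre $z$.

Let $W$ be the closure of the graph of $q$ in $(\SQ\otimes\bC)\times\Vor$. We
have found $|F|$ points in its fibre $W_z$. Every point of $W_z$ is the limit
of an arc in $A_{g,K}$, which after base change gives an object of $\cU_K(R)$
with closed fibre $z$. By Lemma~\ref{converse} this limit is one of the points
already found. Thus $W_z$ consists of $|F|$ points.

The morphism $W\to\SQ\otimes\bC$ is proper and birational. The induced
morphism of normalizations has connected fibres by Zariski's theorem. So at
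least $|F|$ points of the normalization lie over $z$.
\end{proof}

\subsection{Products of simplices}\label{product}
Let $\Lambda$ and $\Lambda'$ be rational Euclidean lattices whose Delaunay
cells are unimodular simplices. Let $\gamma:\Lambda\times\Lambda'\to\bQ$ be
bilinear. On $X=\Lambda\oplus\Lambda'$ let $B$ be an even positive multiple of
\[
|x|^2+|x'|^2+\epsilon\gamma(x,x'),
\]
with $\epsilon>0$ small and rational. By \ref{perturb}, $\Del_B$ subdivides
each product of simplices $\sigma\times\sigma'$ according to the heights
$\gamma$. Regard the vertices of $\sigma\times\sigma'$ as the edges of a
complete bipartite graph. Since the incidence matrix of a bipartite graph is
totally unimodular, all cells of $\Del_B$ are normal. The relations on a cell
are generated by the cycles it contains, taken with alternating signs.

A cycle through $p_1,p_1',\dots,p_k,p_k'$ has, up to sign, the tensor
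\[
t=\sum_{i\in\bZ/k\bZ}p_i\otimes(p_i'-p_{i-1}')
\in\Lambda\otimes\Lambda'\subset\Sym^2X .
\]
This has rank $k-1$. Its column and row spaces are the direction spaces of
$\conv(p_i)$ and $\conv(p_i')$. All perfect matchings of $\{p_i\}$ with
$\{p_i'\}$ have the same barycentre, and by Birkhoff's theorem the lowest
height over that barycentre is attained by a matching. Hence:
\begin{enumerate}
\item[$(*)$] A cycle lies in a cell if and only if its two matchings both
minimize $\sum\gamma(p,p')$ among the perfect matchings of $\{p_i\}$ with
$\{p_i'\}$. In that case $\gamma(t)=0$.
\end{enumerate}

\begin{lemma}\label{six}
There is an even positive definite form $B$ of rank $6$ with normal cells and
with $[\overline{\Rel}_B:\Rel_B]\geq2$.
\end{lemma}

\begin{proof}
Let $v_1,v_2,v_3$ be an orthonormal basis, let
\[
\Lambda=\bZ v_1+\bZ v_2+\bZ v_3+\bZ h,\qquad h=\tfrac12(v_1+v_2+v_3),
\]
be the body-centred cubic lattice, and let $\Lambda'$ be a second copy. The
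maximal Delaunay cells of $\Lambda$ are the images of the unimodular
tetrahedron $\conv(0,v_1,h,h-v_3)$ under the symmetries of $\Lambda$. The edge
vectors are $\pm v_i$ and $\frac12(\pm v_1\pm v_2\pm v_3)$. The triangles are
the translates of
\begin{equation}\label{tri}
\conv\bigl(0,\ v_i,\ \tfrac12(v_i\pm v_j\pm v_k)\bigr),\qquad
\{i,j,k\}=\{1,2,3\}.
\end{equation}

Let $M\subset\Lambda\otimes\Lambda'$ be generated by
\begin{equation}\label{four}
v_1\otimes v_3',\quad v_2\otimes v_3',\quad v_3\otimes v_1',\quad
v_3\otimes v_2'.
\end{equation}
Choose $\gamma$ vanishing on $M$, close to the form $x_3x_3'$, and nonzero on
each of the finitely many tensors of cycles that do not lie in $M_\bQ$. We
claim that $\Rel_B=M$.

The tensors \eqref{four} come from $4$-cycles, which lie in cells by $(*)$.
Conversely let a cycle of length $2k$ lie in a cell. Its tensor is in $M_\bQ$,
so
\[
t=l\otimes v_3'+v_3\otimes l',\qquad l\in\langle v_1,v_2\rangle_\bQ,\quad
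l'\in\langle v_1',v_2'\rangle_\bQ .
\]
This has rank at most two, so $k\leq3$.

If $k=2$, then $l=0$ or $l'=0$, and $t$ is a product of two edge vectors. The
only edge vectors in the plane $x_3=0$ are $\pm v_1$ and $\pm v_2$. So $\pm t$
is one of the tensors \eqref{four}.

If $k=3$, the planes of the two triangles contain the directions $v_3$ and
$v_3'$. So both triangles have the form \eqref{tri} with $i=3$. The third
coordinate then takes three distinct values on the vertices of each. By the
rearrangement inequality, exactly one matching minimizes $\sum x_3x_3'$. The
same is true for the nearby form $\gamma$, contrary to $(*)$. This proves the
claim.

Finally, half the sum of the four tensors \eqref{four} equals
\[
h\otimes v_3'+v_3\otimes h'-v_3\otimes v_3' .
\]
It lies in $\Lambda\otimes\Lambda'$ and in $M_\bQ$, but not in $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Let $m=\lfloor g/6\rfloor$. Let $(X,B)$ be the orthogonal sum of $m$ copies
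$(X_i,B_i)$ of the lattice of Lemma~\ref{six} and of $g-6m$ even lattices of
rank one. Its cells are products, hence normal. A relation on a product
projects to a relation on each factor. So $\Rel_B$ contains $\Rel_{B_i}$, and
its projection to $\Sym^2X_i$ is $\Rel_{B_i}$. Therefore
$\bigoplus_i\overline{\Rel}_{B_i}/\Rel_{B_i}$ injects into
$\overline{\Rel}_B/\Rel_B$, whose order is thus at least $2^m$. Now apply
Lemma~\ref{branches}. \qed

\begin{rem}
For $K=0$ we have $d=1$, and $\iota$ amounts to a generator of $\pi_*\cL$.
Hence $\cU_1=\cU_2=\AP_{g,1}$, and $\cU_3$ is its main component. This gives
the statement on $\overline{AP}_g$ in the introduction.
\end{rem}

\section{Comparison with $SQ_{g,K}$}\label{comp}

We use a Delaunay simplex of volume two in dimension five. Such simplices were
found by Erdahl and Ryshkov; see \cite[\S1]{AN99}. The argument is a periodic
analogue of the fact that the Gr\"obner fan of a toric ideal can be finer than
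the secondary fan; see \cite{KSZ}.

\subsection{The lattice}\label{five}
Let $p_1,\dots,p_6$ be the standard basis of $\bR^6$ and
$\mathbf 1=\sum p_i$. Consider the affine lattice
\[
X_5=\bigl\{x\in\bZ^6\cup(\bZ+\tfrac12)^6;\ \textstyle\sum x_i=1\bigr\},
\]
with origin $p_1$. Put $m_{ij}=\frac12\mathbf 1-p_i-p_j$ for $i\neq j$. By
rounding coordinates one checks that the following are Delaunay cells for the
Euclidean metric, where $I$ is a subset of $\{1,\dots,6\}$ with three
elements.
\[
\begin{array}{l|l|c|c}
\text{cell}&\text{centre}&\text{classes}&\text{volume}\\ \hline
\sigma=\conv(p_1,\dots,p_6)&\frac16\mathbf 1&2&2\\[2pt]
\beta_i=\conv(p_j,m_{ij};\ j\neq i)&\frac14\mathbf 1-\frac12p_i&6&\geq16\\[2pt]
\conv(p_i,m_{jk};\ i\in I,\ j,k\notin I)&
\frac12\sum_{i\in I}p_i-\frac1{12}\mathbf 1&20&\geq1
\end{array}
\]
The third column counts the translation classes of these cells and their
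negatives, as read off from the centres. Volume is normalized so that a
unimodular simplex has volume one. The cell $\beta_i$ is a cross-polytope with
diagonals $[p_j,m_{ij}]$, and so is a union of $16$ lattice simplices. The
other cells are simplices. Since $4+96+20=5!$, there are no further maximal
cells.

Put $f_{ij}(x)=\binom{x_i+x_j}{2}$. This function is $1$ at $m_{ij}$, and
vanishes at the other $m_{kl}$ and at every $p_k$. Let $A$ be an
integer-valued positive multiple of
\[
|x|^2-1-\epsilon(f_{12}+f_{34}+f_{56}),
\]
with $\epsilon>0$ small and rational. In each $\beta_i$ exactly one diagonal
is lowered. So by \ref{perturb} the Delaunay decomposition of $A$ is a
triangulation. The function $A$ vanishes at the $p_i$ and is positive
elsewhere. On the half-integral points, $|x|^2$ is minimal exactly at the
$m_{ij}$. Hence $A$ attains its minimum $c>0$ on these points exactly at
$m_{12}$, $m_{34}$ and $m_{56}$.

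\subsection{Proof of Theorem~\ref{C}}
Let $X=X_5\oplus\bZ^{g-5}$, and for $u\in\bC^*$ put
\[
a_u(x,y)=u^{f_{12}(x)}s^{A(x)+\sum y_i(y_i-1)} .
\]
The cells are products of simplices and cubes. By Lemma~\ref{depend}(1), the
point $z(a_u)$ does not depend on $u$. We show that the subschemes
$Q(a_u)_0\subset\bP(V(K))$ are pairwise distinct. Since only finitely many
points of the normalization lie over $z(a_u)$, this proves the theorem.

Let $\delta=\sigma\times[0,1]^{g-5}$. Its vertices generate a sublattice $X'$
of index two. The open subset of $\wQ$ on which $\eta_x\neq0$ for all vertices
$x$ of $\delta$ has coordinate ring
\[
R[X']\oplus s^cw^{m_{12}}R[X'] .
\]
On its closed fibre, $\eta_x$ is nonzero exactly for $x$ in
\[
\Sigma=\{p_1,\dots,p_6,m_{12},m_{34},m_{56}\}\times\{0,1\}^{g-5}.
\]
The differences of the nine listed points have squared length at most $4$,
while the shortest vectors of $X_5$ have squared length $3/2$. So the
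difference of two distinct points of $\Sigma$ is primitive. Since
$Y\subset e_1X$, the points of $\Sigma$ are distinct modulo $Y$. Thus
$\theta_x=\eta_x$ on this closed fibre, for $x\in\Sigma$.

Let $\xi\in\bP(V(K))$ be the image under $\phi$ of the generic point of
$O(\delta)$. It does not depend on $u$. As
$p_1+p_2+m_{12}=p_3+p_4+m_{34}$, in the local ring of $Q(a_u)_0$ at $\xi$ we
have
\[
\theta_{p_1}\theta_{p_2}\theta_{m_{12}}
=u\,\theta_{p_3}\theta_{p_4}\theta_{m_{34}}\neq0 .
\]
Hence the subscheme $Q(a_u)_0$ determines $u$. \qed

\section{Nonreduced bases}\label{nonred}

We deform a TSQAS out of the class of TSQASes. The deformation is modelled on
the extra component of $\overline{AP}_4$ found by Alexeev \cite{Al01}.

\subsection{The family $P_u$}
In \ref{product} let $\Lambda=\Lambda'$ be the hexagonal lattice, with
triangles $\pm\tau$, $\tau=\conv(p_1,p_2,p_3)$, and let $\gamma$ be the inner
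product. No two edges are orthogonal, so no $4$-cycle lies in a cell. Up to
affine functions and scaling, the height of $(p_i,\pm p_j)$ is
$\pm\delta_{ij}$. By $(*)$, the only cells which are not simplices are
therefore the translates of
\[
D=\conv\bigl((p_i,p_j);\ i\neq j\bigr)\qquad\text{and}\qquad -D .
\]
These two cells are not translates of each other. The relations on $D$ are the
multiples of one $6$-cycle $c$. Let $c'$ be the image of $c$ under
$x\mapsto-x$. Then $t(c')=t(c)$.

Divide $\bC[u^{\pm1}][\eta_x]$ by the monomials whose support lies in no cell,
and by all translates of the binomials
\[
\eta^{c_+}-\eta^{c_-},\qquad \eta^{c'_+}-u\,\eta^{c'_-}.
\]
For each positive degree and each weight, the corresponding piece of the
quotient is free of rank one. So its Proj is flat over $\bC[u^{\pm1}]$. For
$g>4$, take the product with $g-4$ infinite chains of projective lines. The
groups $T_X$ and $X$ act as in \ref{Pa}. Dividing by $Y$, we obtain a flat
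polarized projective family $P_u$ with actions of $T_X$ and $G(K)$, and with
sections $\theta_\chi$.

By the proof of Lemma~\ref{depend}(2), $P_1$ is the TSQAS $P(a)_0=Q(a)_0$ for
$a(x)=s^{B(x,x)/2}$. Hence the $\theta_\chi$ define a closed immersion
$\phi_u:P_u\to\bP(V(K))$ for $u$ in a neighbourhood of $1$.

\begin{lemma}\label{notTSQAS}
If $P_u$, with its action of $G(K)$, is a TSQAS with level structure, then
$u=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{aut}(2) its semiabelian variety is $T_X$. By
Theorem~\ref{coarse} it is the closed fibre of a family as in
Lemma~\ref{converse}. The equations of $\Theta$ on the open orbits give
$b_0(t(c))=1$ and $b_0(t(c'))=u$. But $t(c)=t(c')$.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
Consider finite morphisms to $\bP(V(K))$ from geometrically reduced schemes of
pure dimension $g$ with Hilbert polynomial $dn^g$. Their flat families, over
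arbitrary noetherian bases, have a coarse moduli algebraic space $\op{Br}$,
proper over $\cO_N$ \cite[Theorem 0.4]{AK}. The morphisms $\phi$ of
Remark~\ref{phi} give a natural transformation from $\cSQ$ to $h_{\op{Br}}$ on
all noetherian $\cO_N$-schemes. Let $Z\subset\op{Br}$ be the image of
$\SQ\otimes\cO_N$. It is closed; let $I$ be its ideal.

Suppose that a coarse moduli algebraic space $W$ exists. Then $W$ maps to
$\op{Br}$, and every point of $W$ maps into $Z$. So $IO_W$ is nilpotent on
each affine \'etale chart. Choose $n$ with $I^nO_W=0$ near the point $P_1$.

The restriction of the family $P_u$ to $\bC[u]/(u-1)^j$ belongs to the functor
for every $j$, since its only fibre is a TSQAS. Hence $I^n$ pulls back to zero
on all these rings, and so on $\bC[[u-1]]$. Thus $\phi_u$ defines a point of
$Z$ for all $u$ near $1$. Since $\phi_u$ is an equivariant closed immersion,
it determines the action of $G(K)$. So $P_u$ is a TSQAS with level structure
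for all such $u$, contrary to Lemma~\ref{notTSQAS}. \qed

\begin{thebibliography}{EHKV01}

\bibitem[Al96]{Al96} V. Alexeev, \emph{Log canonical singularities and
complete moduli of stable pairs}, arXiv:alg-geom/9608013.

\bibitem[Al01]{Al01} V. Alexeev, \emph{On extra components in the functorial
compactification of $A_g$}, Moduli of abelian varieties, Progr. Math.
\textbf{195} (2001), 1--9.

\bibitem[Al02]{Al02} V. Alexeev, \emph{Complete moduli in the presence of
semiabelian group action}, Ann. of Math. \textbf{155} (2002), 611--708.

\bibitem[AK10]{AK} V. Alexeev and A. Knutson, \emph{Complete moduli spaces of
branchvarieties}, J. Reine Angew. Math. \textbf{639} (2010), 39--71.

\bibitem[AN99]{AN99} V. Alexeev and I. Nakamura, \emph{On Mumford's
construction of degenerating abelian varieties}, Tohoku Math. J. \textbf{51}
(1999), 399--420.

\bibitem[An73]{An73} S. Anantharaman, \emph{Sch\'emas en groupes, espaces
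homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc.
Math. France \textbf{33} (1973).

\bibitem[EHKV01]{EHKV} D. Edidin, B. Hassett, A. Kresch and A. Vistoli,
\emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001),
761--777.

\bibitem[FC90]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian
varieties}, Springer, 1990.

\bibitem[HFJR]{HFJR} D. Halpern-Leistner, A. Fernandez Herrero, T. Jones and
R. Ramkumar, \emph{Projectivity of the moduli of equidimensional
branchvarieties}, preprint, 2024.

\bibitem[KSZ92]{KSZ} M. Kapranov, B. Sturmfels and A. Zelevinsky, \emph{Chow
polytopes and general resultants}, Duke Math. J. \textbf{67} (1992), 189--218.

\bibitem[KaM85]{KaM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic
curves}, Ann. of Math. Studies \textbf{108}, 1985.

\bibitem[KM97]{KM} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of
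Math. \textbf{145} (1997), 193--213.

\bibitem[Ko90]{Ko90} J. Koll\'ar, \emph{Projectivity of complete moduli}, J.
Differential Geom. \textbf{32} (1990), 235--268.

\bibitem[La16]{Lan} K.-W. Lan, \emph{Compactifications of PEL-type Shimura
varieties in ramified characteristics}, Forum Math. Sigma \textbf{4} (2016).

\bibitem[MB85]{MB85} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es
ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem[Mu72]{Mu72} D. Mumford, \emph{An analytic construction of
degenerating abelian varieties over complete rings}, Compositio Math.
\textbf{24} (1972), 239--272.

\bibitem[N99]{N99} I. Nakamura, \emph{Stability of degenerate abelian
varieties}, Invent. Math. \textbf{136} (1999), 659--715.

\bibitem[N01]{N01} I. Nakamura, \emph{A compactification of the moduli scheme
of abelian varieties}, arXiv:math/0107158.

\bibitem[N10]{N10} I. Nakamura, \emph{Another canonical compactification of
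the moduli space of abelian varieties}, Adv. Stud. Pure Math. \textbf{58}
(2010), 69--135.

\bibitem[N13]{N13} I. Nakamura, \emph{The complete moduli spaces of degenerate
abelian varieties}, preprint, 2013.

\bibitem[N14]{N16} I. Nakamura, \emph{Compactification by GIT-stability of the
moduli space of abelian varieties}, arXiv:1406.0174.

\bibitem[Na80]{Nam} Y. Namikawa, \emph{Toroidal compactification of Siegel
spaces}, Lecture Notes in Math. \textbf{812}, 1980.

\bibitem[Ol08]{Ol08} M. Olsson, \emph{Compactifying moduli spaces for abelian
varieties}, Lecture Notes in Math. \textbf{1958}, 2008.

\bibitem[R\"o15]{Ro} D. R\"ossler, \emph{On the group of purely inseparable
points of an abelian variety defined over a function field of positive
characteristic}, Comment. Math. Helv. \textbf{90} (2015), 23--32.

\bibitem[SGA7]{SGA7} A. Grothendieck et al., \emph{Groupes de monodromie en
g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. \textbf{288}, 1972.

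\bibitem[Stacks]{Stacks} \emph{The Stacks project},
stacks.math.columbia.edu.

\bibitem[Yu21]{Yu} X. Yuan, \emph{Positivity of Hodge bundles of abelian
varieties over function fields}, Compositio Math. \textbf{157} (2021),
1964--2000.

\bibitem[Zh14]{Zhu} Y. Zhu, \emph{Compactification of the moduli of polarized
abelian varieties and mirror symmetry}, arXiv:1408.2676.

\end{thebibliography}
\end{document}
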